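\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Triangulation-free Trivialization of 3- and 4-loop MHV Amplituhedra,\\ and an Elliptic Obstruction at 5-loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kojima and Rao obtained the $d\log$ form of each sign-flip cell of the 2-loop MHV amplituhedron by extracting the positive monomials of one polynomial, and asked for an extension to several positive conditions. This article determines the loop orders at which such an extension is possible for all particle numbers $n$. At 3-loop we give a closed formula for every cell, in which positive monomials are extracted from the determinant of three chords of a polygon. At 4-loop every cell again has a $d\log$ form, computed by an eight-step recursion of cuts at zero and positive infinity. At 5-loop and higher we construct cells which have an edge on an elliptic curve and have no canonical $d\log$ form.
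\end{abstract}

\section{Introduction}

The amplituhedron \cite{AT1,AT2} encodes the loop integrands of planar $\mathcal N=4$ SYM as differential forms attached to systems of inequalities. In the MHV sector the external data are $n\geq4$ momentum twistors $Z_1,\ldots,Z_n\in\mathbb R^4$ whose ordered minors are positive, and the loop data are $L$ lines $A_aB_a$. The sign flips of the sequence $\br{A_aB_a1k}$ divide the range of each line into 1-loop cells \cite{ATT}. These are labelled by $2\leq i_a<j_a\leq n-1$ and parameterized as
\be
A_a=Z_1+x_aZ_{i_a}+w_aZ_{i_a+1},\qquad B_a=-Z_1+y_aZ_{j_a}+z_aZ_{j_a+1}. \label{par}
\ee
An $L$-loop \emph{sign-flip cell} is specified by $L$ such labels. It is the region
\be
x_a,y_a,z_a,w_a>0,\qquad \br{A_aB_aA_bB_b}>0\quad(a<b).
\ee
We write its canonical form as $R$ times the $d\log$'s of the $4L$ positive variables, and call $R$ its dimensionless ratio.

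The 2-loop cells were computed by Kojima \cite{K}. Kojima and Rao \cite{KR} then used the idea of positive infinity \cite{Rao2} to explain the uniform answer
\be
R=\frac{P^+}{P},\qquad P=\br{A_1B_1A_2B_2}, \label{KRrule}
\ee
where $P^+$ is the sum of the monomials of $P$ with positive coefficients. They proposed to extend this to three and eventually all loops, where several conditions must be imposed together.

Much is known about the sum of all cells. There are local formulas for the MHV integrand through three loops \cite{ABCT}, and Galashin has proved the BCFW tiling conjecture at all loop orders \cite{Gal}. Chambers and fibrations give the 2-loop MHV form \cite{FGLS} and the ladder geometries \cite{GL} for all $n$. The boundary structure at two loops is studied in \cite{DHS,DMT}. These results do not give the forms of the individual sign-flip cells for $L\geq3$ and $n\geq5$, and we know of no earlier proof that those forms exist. We will prove the following, with canonical forms defined in section 2.

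\medskip\noindent\textbf{Theorem 1.} \emph{For $L\leq4$, every $n$ and all positive $Z$, each sign-flip cell has a canonical $d\log$ form. For $L=3$ its ratio is \eqref{three}. For $L=4$ it is \eqref{master}, evaluated by the recursion \eqref{rec}.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $L=5$ and $n\geq17$, or $L\geq6$ and $n\geq19$. There is a sign-flip cell which has no canonical $d\log$ form for almost all $Z$ in a nonempty open set of positive data. In particular, it is not a signed sum of birational images of orthants.}

\medskip
Thus four is the largest loop order at which the cell-by-cell program of \cite{KR} can be carried out for all $n$. Our formulas are triangulation-free in the following sense. The only subdivision is into the orderings of points lying on a common side of a polygon, and there is a single ordering when all the labels $i_a,j_a$ are distinct. The mutual positive conditions are handled by a sum over graphs and by cuts.

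The main outside ingredient is the polyhedron of pointed pseudo-triangulations of Rote, Santos and Streinu \cite{RSS}. The reading of 4-particle mutual positivity as an expansion of points in a plane goes back to \cite{AT2}, and pseudo-triangulations also occur in \cite{Gal}.

\section{Minimal Review of Canonical Forms and the Linear Rule}

Since existence is in question, we need a definition which does not presuppose a triangulation. A \emph{region} $\Gamma$ in an irreducible real variety of dimension $d$ is a $\mathbb Q$-linear combination of oriented open semialgebraic sets, with sets of lower dimension ignored. Multiplicities are allowed, as in \cite{DHS}. A \emph{$d\log$ form} $\Omega$ is a $\mathbb Q$-linear combination of terms $d\log g_1\wedge\cdots\wedge d\log g_d$ with rational functions $g_k$.

Take a smooth Zariski open set $U$ avoiding the boundary of $\Gamma$ and the zeros and poles of the $g_k$, and compactify it by a normal crossing divisor. A corner is a point where $d$ branches of this divisor meet. We call $\Omega$ \emph{canonical} for $\Gamma$ if, for some $U$, its $d$-fold residue equals the $d$-fold boundary of $\Gamma$ at every corner. Signs are normalized so that the positive orthant has the form $\prod_k d\log x_k$.

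This is the corner criterion of Brown and Dupont \cite{BD}, imposed on $d\log$ forms and without their genus zero hypothesis. In terms of Deligne's weight filtration \cite{Del}, it says
\be
(2\pi i)^{-d}[\Omega]-[\Gamma]\in W_{2d-1}H^d(U),
\ee
where $[\Gamma]$ is the Poincar\'e dual class. So it is independent of the compactification and persists when $U$ shrinks. We use three standard consequences.

\begin{enumerate}
\item[(P1)] Canonical forms are additive, multiplicative on products and birationally invariant. The product of any region with a full real line has form zero, as one sees by closing the line to $\mathbb P^1$, which leaves no corners.
\item[(P2)] They are unique. Indeed, $(2\pi i)^{-d}[\Omega]$ is a rational class in the Hodge subspace $F^d$, we have $F^d\cap\bar F^d\cap W_{2d-1}=0$, and logarithmic forms inject into cohomology.
\item[(P3)] The residue of a canonical form on a hypersurface is canonical for the boundary of $\Gamma$ there. Indeed, it is a $d\log$ form, and the residue map lowers weights by two and is Poincar\'e dual to the boundary map.
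\end{enumerate}
By (P1), a signed sum of birational images of orthants has the canonical form given by the usual triangulation method. By (P2) and (P3), a canonical form has no pole where the region has no boundary.

We regard a function $f$ of signs of polynomials on a positive orthant as a region, and denote its dimensionless ratio by $R[f]$. Let $\theta$ be the step function. Suppose $P=P_0+\delta P_1$, where $P_0$, $P_1$ and a function $g$ are independent of the positive variable $\delta$. With $\delta_*=-P_0/P_1$, checking the two signs of $\delta_*$ gives
\be
\theta(\delta)\sgn P=\big(\theta(\delta)-\theta(\delta-\delta_*)\big)\sgn P_0+\theta(\delta-\delta_*)\sgn P_1 .
\ee
The shift $\delta\mapsto\delta-\delta_*$ is birational, and $\delta/(\delta-\delta_*)=\delta P_1/P$. Hence (P1) gives the \emph{linear rule}
\be
R[g\sgn P]=\frac{P_0\,R[g\sgn P_0]+\delta P_1\,R[g\sgn P_1]}{P}. \label{lin}
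\ee
The left side exists whenever the ratios on the right do. A term with $P_0=0$ or $P_1=0$ is omitted, and the same rule holds with $\theta$ in place of $\sgn$.

The two terms are the cuts at zero and at positive infinity of \cite{KR}. For $g=1$ and $P$ linear in each variable, induction gives $R[\theta(P)]=P^+/P$. This proves \eqref{KRrule}, including the existence of the form.

\section{Trivialization of Half the Variables at All Loops}

\subsection{Chords and heights}

Define
\be
S_a=Z_{i_a}+s_aZ_{i_a+1},\quad T_a=Z_{j_a}+t_aZ_{j_a+1},\qquad
(s_a,t_a,\alpha_a,\beta_a)=\Big(\frac{w_a}{x_a},\frac{z_a}{y_a},\frac1{y_a},\frac1{x_a}\Big).
\ee
This monomial change of variables is unimodular, so it preserves dimensionless ratios. It gives
\be
\frac{A_a\wedge B_a}{x_ay_a}=S_a\wedge T_a+Z_1\wedge(\alpha_aS_a+\beta_aT_a).
\ee
Write $[XYW]=\br{Z_1XYW}$. After projection through $Z_1$, the points $Z_2,\ldots,Z_n$ form a convex polygonal chain, whose $k$-th \emph{side} is $Z_kZ_{k+1}$. Each loop becomes a \emph{chord} $C_a=S_a\wedge T_a$, with endpoints $S_a<T_a$ on different sides. We call $\alpha_a,\beta_a$ its \emph{heights}. For $X$ on the chain, $[XC_a]$ is negative exactly when $S_a<X<T_a$.

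The mutual conditions are positive multiples of
\be
D_{ab}=\br{S_aT_aS_bT_b}+\alpha_a[S_aC_b]+\beta_a[T_aC_b]+\alpha_b[S_bC_a]+\beta_b[T_bC_a]. \label{Dab}
\ee
They are affine in all the heights simultaneously. For fixed chords, the heights therefore range over a polyhedron $\mathcal P\subset\mathbb R^{2L}$. Two chords \emph{overlap} if their intervals $(S_a,T_a)$ and $(S_b,T_b)$ on the chain meet. Otherwise all coefficients in \eqref{Dab} are positive and the condition is automatic.

Two kinds of data about the chords will matter. The first is the ordering $\pi$ of the $2L$ endpoints along the chain. The second is the list $\sigma$ of signs $\sigma_{abc}=\sgn\Delta_{abc}$, where
\be
\Delta_{abc}=[S_aC_b][T_aC_c]-[S_aC_c][T_aC_b]. \label{Delta}
\ee
This is the determinant of three lines in the plane. It is totally antisymmetric and vanishes when they are concurrent.

If the endpoints on one side have parameters $r_1<\cdots<r_m$, their \emph{gaps} are $\delta_1=r_1$ and $\delta_l=r_l-r_{l-1}$. Each ordering $\pi$ is a positive orthant in the gaps, with dimensionless ratio
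\be
\rho_\pi=\prod_{\rm sides}\ \prod_l\frac{r_l}{\delta_l}.
\ee

\subsection{The dual plane}

Put $O=Z_2+Z_n$ and complete $Z_1,O$ to a basis with $\br{Z_1OE_1E_2}=1$. The loop lines and the lines $Z_kZ_{k+1}$, $2\leq k\leq n-1$, all satisfy $\br{Z_1O\ell}>0$. After positive rescaling they can be written as
\be
\ell=(E_1+p^1O+\xi^2Z_1)\wedge(E_2+p^2O-\xi^1Z_1),\qquad \br{\ell\ell'}=(p-p')\cdot(\xi-\xi'). \label{strain}
\ee
The point $p\in\mathbb R^2$ records the projection $C$ of $\ell$. Let $p_a$ be the point of the $a$-th chord and $v_k$ that of the $k$-th side. For a fixed chord, $\xi_a$ is an affine reparameterization of its heights.

For $X$ on the chain, $[XC]$ is an affine function of $p$, vanishing on a line $X^\vee$. All these functions are nonnegative at the $v_k$. Taking $X=Z_{k+1}$ shows that the $v_k$ are consecutive vertices of a convex polygon $Q$, which is a segment if $n=4$. Taking $X=Z_2$ or $Z_n$ shows that $v_2$ and $v_{n-1}$ are vertices of the convex hull of all our points.

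To each inequality that is not automatic we attach a segment, called a \emph{bar}:
\begin{center}
\begin{tabular}{c|l}
$\alpha_a$ & from $p_a$ to $v_{j_a}$, along $T_a^\vee$\\
$\beta_a$ & from $p_a$ to $v_{i_a}$, along $S_a^\vee$\\
$D_{ab}$ & from $p_a$ to $p_b$, for overlapping chords.
\end{tabular}
\end{center}
Each of these functions is a positive multiple of the product \eqref{strain} for the two ends of its bar. This follows for the heights from
\be
\frac{\br{A_aB_a\,k\,k{+}1}}{x_ay_a}=\br{S_aT_a\,k\,k{+}1}+\alpha_a[S_a\,k\,k{+}1]+\beta_a[T_a\,k\,k{+}1].
\ee
For $k=i_a$ or $j_a$ only one term survives, and for any other $k$ all three coefficients are positive.

A bar meets $Q$ at most in its endpoint $v_k$. Indeed, $[XC]$ is negative on the rest of it, if we take $X=Z_{j_a}$, $X=Z_{i_a+1}$, or $X$ in the overlap, respectively.

A straight-line graph is \emph{pointed} if the edges at each vertex lie in an angle smaller than $180^\circ$. Fix a triangulation $\mathcal T$ of $Q$. Call a set $G$ of $2L$ bars \emph{admissible} if $G\cup\mathcal T$ is pointed and non-crossing. Using the same letter $e$ for a bar and its function, define
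\be
J_G=\det\frac{\partial(e)_{e\in G}}{\partial(\alpha_1,\beta_1,\ldots,\alpha_L,\beta_L)},\qquad
W_G=J_G\,\frac{\prod_a\alpha_a\beta_a}{\prod_{e\in G}e}.
\ee
Let $\chi_G=\sgn J_G$ if $G$ is admissible, and $\chi_G=0$ otherwise.

\medskip\noindent\textbf{Proposition.} \emph{For generic chords, $\chi_G$ depends only on $(\pi,\sigma)$. If each $\chi_G$ has a ratio $R_\pi[\chi_G]$ in the gaps of each ordering $\pi$, then the cell has the ratio}
\be
R=\sum_\pi\rho_\pi\sum_GW_G\,R_\pi[\chi_G]. \label{master}
\ee

The proof occupies the rest of this section. It rests on the following result \cite[Lemma 2.1 and Theorem 3.1]{RSS}. A pointed non-crossing graph on $N\geq3$ planar points in general position has at most $2N-3$ edges. Moreover, there are numbers $f_{\mu\nu}$ such that
\be
(p_\mu-p_\nu)\cdot(\xi_\mu-\xi_\nu)\geq f_{\mu\nu}\qquad\textrm{for all pairs }\mu,\nu \label{rss}
\ee
defines, modulo translations and infinitesimal rotations, a simple polyhedron of dimension $2N-3$. The sets of inequalities that are tight on its faces are exactly the pointed non-crossing graphs.

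\subsection{The vertex sum}

Apply this result to the $p_a$ and $v_k$, with $f$ replaced by $\epsilon f$ for a small $\epsilon>0$. In our problem the vectors $\xi$ at the $v_k$ are fixed by $Z$. Their products \eqref{strain} vanish for consecutive sides and are positive otherwise. Change them by $O(\epsilon)$ so that \eqref{rss} is tight along the path $v_2v_3\cdots v_{n-1}$, which can be done one vertex at a time. The other pairs of $v$'s remain strict.

With these vectors fixed, \eqref{rss} cuts out a perturbation $\mathcal P_\epsilon$ of $\mathcal P$. It lies in a translated orthant. It has nonempty interior, because $[T_bC_a]>0$ for $T_a<T_b$, so we can satisfy all inequalities by letting the $\beta_a$ grow rapidly in the order of the $T_a$.

For small $\epsilon$, only bars can be tight on $\mathcal P_\epsilon$. A tight set, together with the path, is pointed and non-crossing. It stays so when $\mathcal T$ is added, since bars avoid $Q$ and the ends of the path are on the convex hull. As $\mathcal T$ has $2(n-2)-3$ edges, a tight set has at most $2L$ bars. Hence $\mathcal P_\epsilon$ is simple and its vertices are labelled by admissible sets.

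Every admissible set occurs. To see this, let $\mathcal P'$ be the face of \eqref{rss} on which $\mathcal T$ is tight. Since $\mathcal T$ is rigid, $\mathcal P'$ is a simple polyhedron in $\mathbb R^{2L}$ whose inequalities have the same normals as those of $\mathcal P_\epsilon$. The two polyhedra therefore have the same recession cone. Suppose $G$ labels a vertex of both, and $G\setminus e$ labels a bounded edge of $\mathcal P'$. Then it labels a bounded edge of $\mathcal P_\epsilon$ too, and the other ends have the same label, since only two vertices of $\mathcal P'$ contain $G\setminus e$. The vertex graph of $\mathcal P'$ is connected, so the two polyhedra have the same vertex labels.

Next we use the vertex decomposition of a polyhedron, familiar from the theorems of Brianchon--Gram and Brion. The version we need is
\be
1_{\mathcal P}=\sum_H(-1)^{|H|}\prod_{e\in H}\theta(-e), \label{incl}
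\ee
where $H$ runs over the subsets of admissible sets, each counted once. First consider it for $\mathcal P_\epsilon$ and the perturbed functions. At an interior point only $H=\emptyset$ contributes. At an exterior point the sum is one minus the Euler characteristic of the union of the facets visible from that point. Moving towards the point retracts $\mathcal P_\epsilon$ onto this union, so the sum is zero. Letting $\epsilon\to0$ at a generic point proves \eqref{incl}.

Now let the chords vary. If $|H|<2L$, complete the functions $e\in H$ to affine coordinates on the space of heights. The corresponding term, including its orientation, is independent of one coordinate, so its form is zero by (P1). For the same reason we may replace $\theta(-e)=1-\theta(e)$ by $-\theta(e)$ when $|H|=2L$. In the coordinates $(e)_{e\in G}$, the term of $G$ is then the product of an orthant with the region $\chi_G$ in the space of chords. The orthant contributes $W_G$, which proves \eqref{master}.

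\subsection{Dependence on the chords}

It remains to show that $(\pi,\sigma)$ determines $\chi_G$. The orientation of $p_a,p_b,p_c$ is given by $\sigma_{abc}$. The bars $\alpha_a,\beta_a$ and the edges of the path lie on lines $X^\vee$. So the orientation of a triple containing one of these segments is given by a bracket of points on the chain, whose sign is fixed by $\pi$. These orientations decide pointedness. They also decide all crossings except that of $D_{ab}$ with $\alpha_c$ or $\beta_c$.

Consider $\beta_c$; the other case is symmetric. The ordering tells us whether $D_{ab}$ meets $S_c^\vee$. Suppose it does, at $p_*$, and take $X$ in the overlap of $a$ and $b$. The line $C_*$ corresponding to $p_*$ is negative at $X$ and positive at $Z_2$ and $Z_n$. Thus it is a chord with an endpoint at $S_c$, and this is its left endpoint exactly when $S_c<X$. By the sign of $[Z_{i_c+1}C_*]$, that is exactly when $p_*$ lies on the ray from $v_{i_c}$ through $p_c$. In that case $\sigma_{abc}$ tells us whether $p_*$ comes before $p_c$. So admissibility depends only on $(\pi,\sigma)$.

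Finally, consider adjacent vertices $H\cup e$ and $H\cup e'$ of $\mathcal P_\epsilon$. Along their common edge one of $e,e'$ increases and the other decreases, so their Jacobians have opposite signs when $e'$ takes the place of $e$. It therefore suffices to fix the sign of one $J_G$.

Add the points $p_a$ to $Q$ in the order of increasing $T_a$. The line $T_a^\vee$ shows that each lies outside the preceding convex hull. Joining it to its two points of tangency with that hull produces a vertex of $\mathcal P'$, hence an admissible $G$. Its Jacobian is block triangular. By \eqref{Dab}, each $2\times2$ diagonal block has determinant $1$, a bracket, or a $\Delta_{abc}$, up to a fixed sign. This proves the proposition.

For $L\leq2$ there are no signs $\sigma$, so every $\chi_G$ is constant on each ordering and \eqref{master} is already explicit.

\section{3-loop MHV Cells by Positive Monomial Extraction}

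At 3-loop there is one determinant $\Delta=\Delta_{123}$. For each ordering $\pi$, expand it in the six gaps and write $\Delta=\Delta^++\Delta^-$, collecting the monomials with positive and negative coefficients. Put
\be
F_{\pi,\pm}=\sum_G\chi_G(\pi,\pm)\,W_G,
\ee
with $F_{\pi,\pm}=0$ if that sign of $\Delta$ does not occur. We claim that every 3-loop cell has the ratio
\be
\boxed{\ R=\sum_\pi\rho_\pi\,\frac{F_{\pi,+}\,\Delta^++F_{\pi,-}\,\Delta^-}{\Delta}\ } \label{three}
\ee
By \eqref{master}, we only need $R_\pi[\theta(\Delta)]=\Delta^+/\Delta$. This does not follow from \eqref{KRrule}, since $\Delta$ need not be linear in the gaps when endpoints share a side. We use two observations.

\begin{enumerate}
\item[(a)] A bracket of three points, each an endpoint or a vertex $Z_k$, has coefficients of a single sign in the gaps. To see this, sort the points along the chain. The wedge of two points on side $k$ is $Z_k\wedge Z_{k+1}$ times a polynomial with nonnegative coefficients, so the expansion contains only ordered minors of $Z$.
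\item[(b)] If two of the chords are $\pm Y\wedge Y_1$ and $\pm Y'\wedge Y_2$, and the third is $C$, then \eqref{Delta} reads
\be
\pm\Delta=[YY'Y_2][Y_1C]-[YC][Y_1Y'Y_2]. \label{fact}
\ee
At $Y=Y'$ the first term vanishes, leaving a product of two brackets.
\end{enumerate}

Let $P$ be obtained from $\Delta$ by freezing some endpoints at vertices. We prove $P\,R_\pi[\theta(P)]=P^+$ by induction on the number of endpoints still moving. The last moving endpoint on side $k$ is
\be
Y=Y'+\delta Z_{k+1}, \label{last}
\ee
where $Y'$ is the preceding moving endpoint on that side, or $Z_k$ if there is none. Its gap $\delta$ occurs in no other point, so $P=P_0+\delta P_1$.

The polynomial $P_1$ has $Y$ frozen at $Z_{k+1}$, and the induction hypothesis applies. It also applies to $P_0$ if $Y'=Z_k$. Otherwise $P_0$ has coefficients of a single sign by (a) and (b), and the claim for it is immediate. The linear rule now gives $P\,R_\pi[\theta(P)]=P_0^++\delta P_1^+=P^+$. This proves \eqref{three}.

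\medskip
As an example, take $i_1<i_2<i_3<j_1<j_2<j_3$. There is one ordering, with $\rho_\pi=1$. The bars $\alpha_a$ and $\beta_b$ cross when $a<b$. For $\Delta>0$, the bar $D_{13}$ also crosses $\alpha_2$ and $\beta_2$. For $\Delta<0$ it does not, but pointedness at $p_2$ forbids $D_{12},D_{23}$ together with $\alpha_2$ or $\beta_2$. This leaves five admissible sets in the first case and eight in the second.

Abbreviate $\alpha_{ab}=\alpha_a[S_aC_b]$ and $\beta_{ab}=\beta_a[T_aC_b]$. Summing the thirteen terms gives
\be
R=\frac{\Delta^+}{\Delta}\frac{M}{D_{12}D_{23}}
+\frac{\Delta^-}{\Delta}\left(\frac{M'}{D_{12}D_{13}}+\frac{M''}{D_{13}D_{23}}\right)
+\frac{\alpha_2\beta_2(\alpha_{13}+\beta_{31})(\Delta^+-\Delta^-)}{D_{12}D_{13}D_{23}},
\ee
where
\be
\begin{aligned}
M&=\alpha_{12}\alpha_{23}+\alpha_{12}\beta_{32}+\beta_{21}\beta_{32},\\
M'&=\beta_{31}(\alpha_{12}+\beta_{21})-\alpha_{13}\alpha_{21},\\
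M''&=\alpha_{13}(\alpha_{23}+\beta_{32})-\beta_{31}\beta_{23}.
\end{aligned}
\ee
We can check directly that the pole at $\Delta=0$ is spurious. There $C_2=\lambda C_1+\mu C_3$ modulo $Z_1$, which gives $M'=M/\lambda$, $M''=M/\mu$ and $\lambda\mu D_{13}=\lambda D_{12}+\mu D_{23}$. So $\Delta^+/\Delta$ and $\Delta^-/\Delta$ have equal coefficients on this locus, and the pole cancels.

\section{4-loop MHV Cells from Cuts at Zero and Infinity}

At 4-loop, $\chi_G$ is a function of four signs $\sigma_I$, one for each triple $I$ of chords. It is therefore a polynomial in these signs. The linear rule handles only one sign depending on $\delta$ at a time, so we need a way to remove products. We will again eliminate one variable per step, in the spirit of Brown's linear reduction \cite{Brown}.

Fix $\pi$ and a chord $a$. For $b\neq a$, put $\eta_b=\sgn[S_aC_b]$, which is fixed by $\pi$, and $\mu_b=[T_aC_b]/[S_aC_b]$. By \eqref{Delta}, we have $\eta_b\eta_c\sigma_{abc}=\sgn(\mu_c-\mu_b)$. The three cyclic differences of $\mu_b,\mu_c,\mu_d$ cannot all have the same sign. Hence
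\be
\eta_b\eta_d\,\sigma_{abc}\sigma_{acd}+\eta_c\eta_b\,\sigma_{acd}\sigma_{adb}+\eta_d\eta_c\,\sigma_{adb}\sigma_{abc}=-1. \label{rel}
\ee
Any three of the four triples have a chord in common. So for any chosen triple $I_0$, we can use \eqref{rel} to eliminate all products of the other three signs. Every function $f$ of the four signs becomes
\be
f=g_0+\sum_{I\neq I_0}g_I\,\sigma_I, \label{red}
\ee
where $g_0$ and the $g_I$ are functions of $\sigma_{I_0}$ alone.

We must show that a suitable $I_0$ is available after every cut, including degenerate ones. At an intermediate stage there are some moving points, with their gaps, and four signs depending on those gaps. Each of the eight original endpoints is either attached to a moving point on its own side or frozen. Every moving point has an endpoint attached to it. We maintain three properties.

\begin{enumerate}
\item[(i)] Each $\sigma_I$ is constant or is the sign of a nonzero polynomial $P_I$. This polynomial is $\Delta_I$ with attached endpoints replaced by their moving points and frozen endpoints replaced by vertices. The vertices may depend on $I$.
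\item[(ii)] If two endpoints belonging to $I$ are attached to the same moving point, then $\sigma_I$ is constant.
\item[(iii)] The relations \eqref{rel} hold, with the original constants $\eta$.
\end{enumerate}
They hold initially, with eight moving points. For a constant sign we set $P_I=\pm1$.

Let $Y=Y'+\delta Z_{k+1}$ be the last moving point on a side, as in \eqref{last}. By (i) and (ii), we have $P_I=P_{I,0}+\delta P_{I,1}$. If only one chord is attached to $Y$, let $I_0$ be the triple without it. If several are attached, let $I_0$ contain two of them. In either case $\sigma_{I_0}$ is independent of $\delta$. Applying \eqref{lin} to \eqref{red} gives
\be
\boxed{\ R[f]=R[g_0]+\sum_{I\neq I_0}\frac{P_{I,0}\,R[g_I\sigma_I^{0}]+\delta P_{I,1}\,R[g_I\sigma_I^{\infty}]}{P_I}\ } \label{rec}
\ee
Here $\sigma^0$ and $\sigma^\infty$ are the limits of the signs as $\delta\to0^+$ and $\delta\to\infty$, at a generic value of the other gaps. Each ratio on the right is that of a function of the four signs in one of these two limits.

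It remains to check (i)--(iii) for both limits. Property (iii) is an identity among signs, so it survives any limit. For the other two there are three cases.

\emph{The limit $\delta\to\infty$.} Freeze the endpoints attached to $Y$. If $P_{I,1}\neq0$, the limiting sign is obtained by putting $Y=Z_{k+1}$. If $P_{I,1}=0$, the polynomial does not depend on the position of $Y$, and we put $Y=Z_k$.

\emph{The limit $\delta\to0$ with $Y'=Z_k$.} Again freeze these endpoints. Put $Y=Z_k$ if $P_{I,0}\neq0$, and $Y=Z_{k+1}$ otherwise.

\emph{The limit $\delta\to0$ with $Y'$ moving.} Attach the endpoints of $Y$ to $Y'$. If $I$ does not have endpoints at both points, this at most renames a variable in $P_I$. Suppose it has endpoints at both and $\sigma_I$ is not already constant. Then $P_I$ has the form \eqref{fact}, and by (ii) none of $Y_1,Y_2,C$ involves $Y$ or $Y'$. If $[Y'C][Y_1Y'Y_2]$ is a nonzero polynomial, it determines the limiting sign. If it is zero, the second term of \eqref{fact} vanishes identically, and the first determines the sign. By observation (a), the sign is constant in both cases, as (ii) requires.

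Each step removes one moving point. After eight steps all signs are constants, and $R[f]=f$. Thus $R_\pi[\chi_G]$ exists and is a finite sum of products of the factors $P_{I,0}/P_I$ and $\delta P_{I,1}/P_I$. Substituting into \eqref{master} completes the proof of Theorem 1.

\section{An Elliptic Obstruction at 5-loop}

With five chords, two triples can have just one chord in common, and \eqref{rel} does not apply to their product. We now show that this leads to a real obstruction. We construct a cell with a one-dimensional iterated boundary which is an arc of an elliptic curve. This section uses only the parameterization of section 3.1 and property (P3).

\subsection{The cell}

Let $\gamma(\tau)=(1,\tau,\tau^2,\tau^3)$ and $Z_1=(0,0,0,-1)$. Choose
\be
(\tau_1,\ldots,\tau_8)=\big(-3,-2,-1,-\tfrac13,\tfrac12,1,2,3\big)
\ee
and put
\be
Z_{2k}=\gamma(\tau_k)+r_k^-\gamma'(\tau_k),\qquad Z_{2k+1}=\gamma(\tau_k)+r_k^+\gamma'(\tau_k)
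\ee
for small $r_k^-<r_k^+$. Take $r_k^-<0<r_k^+$ for $k=2,6,8$, and $r_k^-=0$ for the other $k$. If $n>17$, place the remaining twistors in order on $\gamma$ beyond $\tau=3$. These data are positive when the $r_k^\pm$ are small. Indeed, after removing factors $r_k^+-r_k^-$, the ordered minors tend to positive confluent Vandermonde determinants.

Consider the following cell. The last two rows give the points of tangency of the sides containing $S_a$ and $T_a$.
\be
\begin{array}{c|ccccc}
a&1&2&3&4&5\\ \hline
(i_a,j_a)&(4,10)&(8,16)&(6,12)&(4,14)&(2,16)\\
\hat s_a&-2&-1/3&-1&-2&-3\\
\hat t_a&1/2&3&1&2&3
\end{array}
\ee
In affine coordinates on the tangent lines, the chords range over a small box. Its closure contains the configuration $b_0$ with $S_a=\gamma(\hat s_a)$ and $T_a=\gamma(\hat t_a)$.

For endpoints on $\gamma$, write $q_a(\tau)=(\tau-\hat s_a)(\tau-\hat t_a)$. After positive rescalings of the heights and of $D_{ab}$, equation \eqref{Dab} becomes
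\be
D_{ab}=q_b(\hat s_a)q_b(\hat t_a)+\alpha_aq_b(\hat s_a)+\beta_aq_b(\hat t_a)+\alpha_bq_a(\hat s_b)+\beta_bq_a(\hat t_b). \label{Dq}
\ee
This formula also computes first derivatives at $b_0$ along the tangent lines. At $b_0$ we have $S_1=S_4$ and $T_2=T_5$. We also have $\Delta_{123}=\Delta_{345}=0$, since $q_1,q_2,q_3$ are linearly dependent, and so are $q_3,q_4,q_5$.

\subsection{Nineteen boundaries}

There are twenty inequalities on the heights. We first impose ten of them as equalities:
\be
\alpha_1=\beta_1=\alpha_2=\beta_5=D_{14}=D_{25}=D_{45}=D_{34}=D_{13}=D_{23}=0. \label{ten}
\ee
At $b_0$ the six equations $D_{ab}=0$ give, successively,
\be
\beta_4=0,\quad\alpha_5=0,\quad\alpha_4=5,\quad\alpha_3+\beta_3=8,\quad\beta_3-\alpha_3=\tfrac32,\quad\beta_2=\tfrac{25}{18}.
\ee
The solution is unique, so \eqref{ten} determines the heights as regular functions of the chords near $b_0$. Six of the remaining inequalities are strict there:
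\be
(\alpha_3,\beta_3,\alpha_4,\beta_2,D_{15},D_{24})=\big(\tfrac{13}4,\tfrac{19}4,5,\tfrac{25}{18},\tfrac{175}4,\tfrac{175}6\big).
\ee
They stay strict on the box if it is small enough.

The other four functions vanish at $b_0$, and we can identify their zero loci on \eqref{ten}. The equation $D_{14}=0$ gives $\beta_4=0$ when $S_1=S_4$, and $D_{25}=0$ gives $\alpha_5=0$ when $T_2=T_5$. Loop lines 1 and 2 both meet line 3. If their projections are concurrent, they meet it at the same point, so $\Delta_{123}=0$ implies $D_{12}=0$. In the same way, lines 3 and 5 both meet line 4, so $\Delta_{345}=0$ implies $D_{35}=0$.

These zeros are simple. Varying one endpoint at a time in \eqref{Dq}, subject to \eqref{ten}, we find
\be
\begin{gathered}
\frac{\partial\beta_4}{\partial\hat s_4}\Big|_{b_0}=\frac{55}{12},\qquad
\frac{\partial\alpha_5}{\partial\hat t_2}\Big|_{b_0}=\frac{45}{16},\\
D_{12}=-\tfrac{175}{32}(3\hat s_2+1),\qquad D_{35}=\tfrac52(2\hat s_5-1)(\hat s_5+3).
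\end{gathered}
\ee
Hence, near $b_0$, the four functions $\beta_4,\alpha_5,D_{12},D_{35}$ define the hypersurfaces
\be
S_1=S_4,\qquad T_2=T_5,\qquad \Delta_{123}=0,\qquad\Delta_{345}=0. \label{four}
\ee

We impose these four equations next. Finally, we move $S_5,S_3,S_2,T_1,T_4$ to the left ends of their sides, which are their positions in $b_0$. These nineteen conditions leave a curve.

\subsection{The curve}

Project through $Z_1$ to the plane of the parabola $(\tau,\tau^2)$, and put the origin at $S_3$. The points are
\be
\begin{gathered}
S_1=S_4=(u-1,\,3-4u),\qquad T_2=T_5=(4+v,\,8+6v),\\
T_1=(\tfrac32,-\tfrac34),\quad S_2=(\tfrac23,-\tfrac89),\quad T_4=(3,3),\quad S_5=(-2,8).
\end{gathered}
\ee
Chord 3 passes through the origin with a slope $m$, which is a coordinate for $T_3$. The point $b_0$ is $u=v=m=0$.

The line through $(x,y)$ and $(x',y')$ meets chord 3 at a point with reciprocal abscissa $\big(y'-y-m(x'-x)\big)/(xy'-x'y)$. Equating these values for chords 1 and 2, and for chords 4 and 5, gives
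\be
m=\frac{-80u+30v-86uv}{250-190u+115v-73uv}=\frac{192u-72v+170uv}{120+42u+68v-5uv}. \label{slope}
\ee
The linearized equations determine $v$ and $m$ in terms of $u$. So the nineteen conditions are independent at $b_0$, and $u$ is a local coordinate on the curve.

Eliminating $m$ gives
\be
(-860+2567u-1070u^2)\,v^2+(-1800+7730u-3592u^2)\,v+4800u-2760u^2=0. \label{curve}
\ee
Its discriminant in $v$ is a quartic in $u$. Modulo 11 this quartic is
\be
4\,(u^4+6u^3+u^2+2u+4).
\ee
The Euclidean algorithm for this polynomial and its derivative has the monic remainders $u^2+10u+3$, $u+2$ and $1$. The quartic therefore has four distinct roots modulo 11, and hence in characteristic zero. Thus \eqref{curve} is irreducible, and its smooth projective model $\mathcal E$ has genus one.

Now take the nineteen boundaries of the cell in the order given. At each step we set to zero one defining inequality, which is a local coordinate, and no other defining inequality vanishes identically. So each boundary is the region cut out by the remaining inequalities, with multiplicity one. Choose the interval $(r_2^-,r_2^+)$ short enough that $T_3$ and $T_2=T_5$ stay inside their sides as $u$ traverses it. The final boundary is then exactly the arc
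\be
r_2^-<u<r_2^+
\ee
on the branch of $\mathcal E$ through $b_0$. Call its endpoints $e_-$ and $e_+$.

\subsection{Absence of a $d\log$ form}

Suppose the cell has a canonical $d\log$ form. By (P3), its iterated residue is a $d\log$ 1-form $\omega$ on $\mathcal E$ with residue divisor $\pm(e_+-e_-)$. Clearing denominators gives $N\omega=d\log g$ for a positive integer $N$ and a rational function $g$. Then $N(e_+-e_-)$ is a principal divisor, so $e_+-e_-$ is torsion in the Jacobian of $\mathcal E$.

Now vary $r_2^+$, which slides $Z_5$ along the line $Z_4Z_5$. The curve $\mathcal E$ and the point $e_-$ do not change, while $e_+$ moves along $\mathcal E$. An elliptic curve has only countably many torsion points. So the cell has no canonical $d\log$ form for all but countably many values of $r_2^+$.

The strict inequalities, transversality and nonzero discriminant used above all persist under a small change of $Z$. The implications leading to \eqref{four} hold for arbitrary $Z$. Hence the same argument applies throughout an open set of positive data. For each $N$ the torsion condition is semialgebraic, and it has finitely many solutions on each of these lines of $Z_5$. The exceptional data therefore have measure zero. This proves Theorem 2 for $L=5$.

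For $L\geq6$ and $n\geq19$, give each additional loop the label $(17,18)$. Its chord overlaps none of the first five, so the cell is the product of the 5-loop cell above and a cell in the additional loops. In the second factor, take the boundaries $\beta_L=\infty,\ldots,\beta_6=\infty$ in turn. By \eqref{Dab}, the mutual conditions reduce to $t_6<\cdots<t_L$. This is an orthant in gap variables, and further boundaries reduce it to a single point. By (P3), a canonical form of the product would then give one for the 5-loop cell. This completes the proof of Theorem 2.

\section{Outlook}

Through four loops, the sum of the cell forms above is the canonical form of the MHV amplituhedron for every $n$. By (P2), it agrees with the result of any decomposition into birational images of orthants.

Theorem 2 concerns the individual cells. The cuts fixing $S_2,S_3,T_1,T_4$ are spurious facets of the type $\br{A_aB_a1k}=0$, so the theorem says nothing against a $d\log$ form for the whole amplituhedron. It does show that an all-loop, all-multiplicity version of the positive infinity method must combine different sign-flip cells before assigning them $d\log$ forms. The proposition of section 3 holds at every loop order and may help to find suitable combinations.

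We have not optimized the number of particles in Theorem 2. The example needs a second pair of endpoints on a common side as well as two concurrencies, and it uses short, well separated sides for simplicity. The smallest $n$ at which the obstruction occurs remains open. In particular, we do not know whether the 5-particle cells have $d\log$ forms at all loop orders.

\end{document}
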